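\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\NN}{\mathbb N}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\mcX}{\mathcal X}\newcommand{\mcL}{\mathcal L}\newcommand{\mcO}{\mathcal O}
\newcommand{\mcR}{\mathcal R}\newcommand{\mfp}{\mathfrak p}
\newcommand{\gr}{\operatorname{gr}}\newcommand{\adeg}{\widehat{\deg}\,}

\title{On the conservation of the number of small sections\\ in Arakelov geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every polarized arithmetic variety, with an arbitrary continuous metric, degenerates to a reduced union of toric varieties in such a way that the arithmetic Hilbert invariant is conserved exactly, and the asymptotic number of small sections is conserved up to an arbitrarily small error, simultaneously for all radii. The arithmetic volume is therefore an infimum of integrals built from local Chebyshev transforms. Irreducible limits do not suffice.
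\end{abstract}

\section{Introduction}

\subsection{Counting sections along a deformation.}
In \cite{Ni}, Ni brings the principle of conservation of number into Arakelov geometry, by showing that a deformation to the normal cone preserves the arithmetic Hilbert invariants. These invariants measure covolumes. They count small sections when the Hermitian line bundle is arithmetically ample, but not in general. We study the conservation of the count itself.

Let $K$ be a number field. Let $\mcX$ be an integral scheme, projective and flat over $\mcO_K$, with geometrically integral generic fibre $X$ of dimension $n\geq1$. Let $\mcL$ be an ample line bundle on $\mcX$ with a continuous metric invariant under conjugation. No positivity is required of the metric. For $t\in\RR$, put
$$V(t)=\lim_k\frac{\log\#\{s\in H^0(\mcX,\mcL^{k}) : \|s\|_v\leq e^{-kt}\text{ for all }v\mid\infty\}}{[K:\QQ]\,k^{n+1}},
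\qquad c=\lim_k\frac{\adeg H^0(\mcX,\mcL^k)}{k^{n+1}},$$
where degrees are divided by $[K:\QQ]$. Up to the factor $(n+1)!\,[K:\QQ]$, the number $V(0)$ is the arithmetic volume. When $X$ is smooth, $c$ is Ni's Hilbert invariant up to the same factor.

\subsection{Local and global concave transforms.}
A toric metric on a toric variety has a concave roof function $\vartheta_v$ at each place, defined on a polytope. If $\vartheta$ is their weighted sum, then
\begin{equation}\label{toric}
c=\int\vartheta,\qquad V(t)=\int(\vartheta-t)_+,
\end{equation}
see \cite{BMPS}. This has been generalized in two ways.

Following Rumely, Lau and Varley \cite{RLV} and Witt Nystr\"om \cite{WN}, Yuan \cite{Yuan2} attaches local Chebyshev transforms to a flag, and obtains the first formula. Boucksom and Chen \cite{BC} construct a concave function which satisfies the second formula. Their function is defined through the small sections, and is not given as a sum of local terms. They show that the two constructions agree in the toric case and differ in general \cite[4.4--4.5]{BC}.

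We show that the local construction recovers the whole function $V$, provided that one allows reducible degenerations and takes an infimum.

\subsection{The conservation theorem.}
A \emph{toric degeneration} $\chi$ is a multiplicative filtration of the ring of sections, whose associated graded ring defines a reduced finite union of $n$-dimensional toric varieties (definition \ref{deftoric}). We allow a finite extension of $K$. The subquotient norms endow the polytope $\Delta_j$ of each component with concave functions $\vartheta_{j,v}$. For a given $\chi$, the function $\vartheta_{j,v}$ involves only the norms at the place $v$. With $n_v=[K_v:\QQ_v]/[K:\QQ]$, put
$$\vartheta_j=\sum_vn_v\vartheta_{j,v},\qquad V_\chi(t)=\sum_j\int_{\Delta_j}(\vartheta_j-t)_+ .$$

\begin{thm}\label{main}
\begin{itemize}
\item[i)] Every toric degeneration $\chi$ satisfies $\sum_j\int_{\Delta_j}\vartheta_j=c$ and $V_\chi\geq V$.
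\item[ii)] For every $\epsilon>0$, there is a toric degeneration $\chi$ such that
$$V(t)\leq V_\chi(t)\leq V(t)+\epsilon\qquad\text{for all }t\in\RR.$$
\item[iii)] In ii), one can also arrange that there are affine functions $\ell_{j,v}$ with
$$\sum_j\sum_vn_v\int_{\Delta_j}|\vartheta_{j,v}-\ell_{j,v}|\leq\epsilon.$$
\end{itemize}
\end{thm}

Affine roof functions are those of the translates and rescalings of the canonical toric metric. Thus iii) says that the limit is close to being canonical at all places at once.

\begin{cor}
For every $t\in\RR$,
$$V(t)=\inf_\chi\ \sum_j\int_{\Delta_j}\Big(\sum_vn_v\vartheta_{j,v}-t\Big)_+ .$$
\end{cor}

The equality in i) extends Yuan's formula to reducible limits. Like Ni's theorem, it comes from the additivity of the arithmetic degree. The main assertion is ii). It becomes false if the limit is required to be irreducible, already for an elliptic curve (proposition \ref{elliptic}).

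The theorem falls short of an exact conservation law for $V$: the degeneration depends on $\epsilon$ and on the metric. It also gives no pointwise upper bound for the $\vartheta_j$ in terms of the essential minimum of $X$. Finally, our limit carries the subquotient norms, and we do not compare them with the holomorphic hulls used in \cite{Ni}.

\subsection{Strategy of proof.}
We embed $X$ by sections which realize the successive minima in some large degree. We first degenerate with these minima as weights, and then deform to the normal cone of each coordinate hyperplane in turn. Each step is balanced in the sense of Knutson \cite{Kn}, so that the limit remains reduced.

Monomials in the chosen sections bound the $\vartheta_j$ from below. By the arithmetic Fujita approximation theorem of Chen \cite{Chen2} and Yuan \cite{Yuan1}, this lower bound has almost the distribution prescribed by $V$. The conservation of $c$ then forces it to be almost an equality.

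\subsection{Outline of the paper.}
Section 2 recalls the facts on slopes that we need. Section 3 constructs toric degenerations. Section 4 defines their roof functions and proves i). Section 5 proves ii) and iii). The appendix treats irreducible limits.

\section{Slopes of the spaces of sections}

\subsection{Hermitian vector bundles.}
Let $E$ be a Hermitian vector bundle of rank $r$ over $\mcO_K$. We write $\mu_1\geq\dots\geq\mu_r$ for its Harder--Narasimhan slopes, counted with multiplicity. For a non-zero vector $s$ and a non-zero $K$-linear map $\varphi$, put
$$\lambda(s)=-\sum_vn_v\log\|s\|_v,\qquad h(\varphi)=\sum_vn_v\log\|\varphi\|_v.$$
We use the following standard properties, see \cite{Chen1}.
\begin{itemize}
\item[(S1)] The degree is additive over the subquotients of a flag. Degrees and slopes do not change under finite extensions of $K$. The slopes of an orthogonal sum are those of its summands.
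\item[(S2)] One has $\sum_i(\mu_i-t)_+=\max_W(\adeg W-t\dim W)$, where $W$ runs over the subspaces of $E_K$.
\item[(S3)] If $\varphi:E_K\to F_K$ is injective, then $\mu_i(E)\leq\mu_i(F)+h(\varphi)$ for $i\leq r$. If $E_K$ is spanned by vectors with $\lambda\geq t$, then $\mu_r\geq t$.
\end{itemize}

\subsection{The slope measure.}
Let $R_k=H^0(X,\mcL^k)$ and $N_k=\dim R_k$. We give $R_k$ the supremum norms at the infinite places, and the norms of the lattice $H^0(\mcX,\mcL^k)$ at the finite places. These norms are submultiplicative, so that $\lambda(ss')\geq\lambda(s)+\lambda(s')$.

To define degrees and slopes, we replace each supremum norm by a Hermitian norm within a factor $\sqrt{N_k}$ of it. This changes $\lambda$ by $O(\log k)$.

Let $F^tR_k$ be the $K$-span of the integral sections of norm at most $e^{-t}$ at every infinite place, and put
$$w_p(t)=\liminf_m\frac{\dim\operatorname{Im}(\operatorname{Sym}^mF^{pt}R_p\to R_{pm})}{(pm)^n}.$$
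The ring $\bigoplus R_k$ is finitely generated, so there is $C>0$ such that $F^{-Ck}R_k=R_k$ for all $k\geq 1$.

\begin{prop}\label{chen}
\begin{itemize}
\item[a)] The measures $k^{-n}\sum_i\delta_{\mu_i(R_k)/k}$ are supported in a fixed compact set, and converge weakly to a measure $\nu$. One has
$$c=\int x\,d\nu,\qquad V(t)=\int(x-t)_+\,d\nu.$$
\item[b)] For every $t$, one has $\liminf_pw_p(t)\geq\nu((t,\infty))$.
\end{itemize}
\end{prop}

\begin{proof}
Assertion a) is due to Chen \cite{Chen1,Chen2}. The jumps of the filtration $F$ have the same limit distribution $\nu$, and b) is the arithmetic Fujita approximation theorem for this filtration. See \cite{Chen2} and \cite[Sections 1 and 2]{BC}.
\end{proof}

\section{Balanced deformations to the normal cone}

\subsection{Definitions.}
Let $A=\bigoplus_mR_{pm}$ for some $p\geq1$, and order $\QQ^r$ lexicographically. A \emph{filtration} of $A$ assigns a value $\chi(s)\in\QQ^r$ to each non-zero homogeneous element. We set $\chi(0)=\infty$, and require that $\chi(K^\times)=0$, that $\chi(ss')\geq\chi(s)+\chi(s')$, and that $\chi(s+s')\geq\min(\chi(s),\chi(s'))$ in each degree.

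The associated algebra $G=\gr_\chi A$ has the pieces
$$G_u=\{s\in R_k:\chi(s)\geq a\}/\{s\in R_k:\chi(s)>a\},\qquad u=(k,a).$$
We call $u$ the \emph{weight} of this piece, and write $|u|=k$ for its degree.

\begin{defn}\label{deftoric}
The filtration $\chi$ is a \emph{toric degeneration} if $G$ is reduced and finitely generated, and if, for each minimal prime $\mfp$, the algebra $G/\mfp$ has Krull dimension $n+1$ and pieces of dimension at most $1$. The same name is used for such a filtration defined over a finite extension of $K$.
\end{defn}

By (S1), extending $K$ does not change $\nu$, hence changes neither $c$ nor $V$.

\subsection{One deformation.}
The next lemma is a weighted form of the balanced normal cone of \cite{Kn}.

\begin{lemma}\label{balanced}
Let $B$ be a reduced, equidimensional, finitely generated $K$-algebra, graded by $\NN\times\QQ^r$, whose part of degree $0$ is $K$. Let $f_0,\dots,f_M$ be homogeneous elements of positive degree, possibly zero, such that $B$ is finite over $K[f_0,\dots,f_M]$. Let $a_0,\dots,a_M\in\NN$.

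Then $B$ has a $\QQ$-valued filtration $\chi$ by homogeneous ideals, with $\chi(f_i)\geq a_i$, such that:
\begin{itemize}
\item $\gr_\chi B$ is reduced and equidimensional, of the same dimension as $B$;
\item $\gr_\chi B$ is finite over the subalgebra generated by the classes of the $f_i$ at the levels $a_i$;
\item $\gr_\chi B$ is the special fibre of a flat family over $\mathbb A^1_K$ whose other fibres are $B$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mcR=B[z,f_0z^{-a_0},\dots,f_Mz^{-a_M}]\subset B[z^{\pm1}]$. For $s\in B$, let $\chi_0(s)$ be its $z$-adic order in $\mcR$, and put $\chi(s)=\lim_l\chi_0(s^l)/l$. This is finite for $s\neq0$, because $B$ is reduced and the $f_i$ have positive degree.

We apply the valuation theorem of Rees \cite[Section 6.9 and Chapter 10]{HS} to the ideal $z\mcR$. It shows that $\chi$ is the minimum of finitely many rational multiples of discrete valuations, so that $\chi$ takes its values in $\frac1e\NN$ for some $e$. It also shows that $\chi(s)\geq m/e$ if and only if $sz^{-m/e}$ is integral over $\mcR$. Hence
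$$\mcR'=\bigoplus_{m\in\mathbb Z}\{\chi\geq m/e\}\,z^{-m/e}$$
is the integral closure of $\mcR[z^{1/e}]$ in $B[z^{\pm1/e}]$. It is homogeneous for the grading of $B$, finite over $\mcR$, and flat over $K[z^{1/e}]$. Moreover $\mcR'/z^{1/e}\mcR'=\gr_\chi B$.

This quotient is equidimensional of the stated dimension by Krull's principal ideal theorem. It is reduced because $\chi(s^l)=l\chi(s)$. It is finite over the image of $\mcR$, which is generated by the classes of the $f_i$ and by $B/\{\chi>0\}$. The last algebra is finite over the classes of the $f_i$ with $a_i=0$, which gives the finiteness assertion.
\end{proof}

Suppose that $a_i=1$ for one index and that the other weights vanish. Then $\chi_0$ is the $f_i$-adic filtration, which underlies the deformation of \cite{Ni}.

\subsection{Iteration.}

\begin{prop}\label{construction}
Assume that $R_p$ generates $A=\bigoplus_mR_{pm}$. Let $s_0,\dots,s_M$ be a basis of $R_p$, and let $a_0,\dots,a_M\in\NN$. Put $u_i=(p,a_i,\mathbf e_i)$, where $(\mathbf e_i)$ is the standard basis of $\QQ^{M+1}$.

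Then, over a finite extension of $K$, there is a toric degeneration $\chi$ with values in $\QQ\times\QQ^{M+1}$ such that $\chi(s_i)\geq(a_i,\mathbf e_i)$, and such that $G$ is finite over the subalgebra generated by the classes of the $s_i$ in $G_{u_i}$.
\end{prop}

\begin{proof}
Apply lemma \ref{balanced} to $A$, the $s_i$ and the $a_i$. Apply it again to the resulting algebra and the classes of the $s_i$, with the weights $\mathbf e_0$. Continue with $\mathbf e_1,\dots,\mathbf e_M$.

For $s\in A$, let $\chi(s)$ list the values of the successive filtrations on the successive initial forms of $s$. This is a filtration for the lexicographic order, and $G$ is the last algebra obtained. So $G$ is reduced, equidimensional of dimension $n+1$, and finite over the classes of the $s_i$.

The $u_i$ are linearly independent. The dimensions of the pieces $G_u$ are therefore bounded by the number of module generators of $G$. Extend $K$ so that the irreducible components of $G$ become geometrically irreducible. This preserves all the previous properties.

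For a minimal prime $\mfp$, consider the field of fractions of weight $0$ of $G/\mfp$. Finitely many of its elements have a common denominator, so its degree over $K$ is finite. By geometric irreducibility it equals $K$. Hence the pieces of $G/\mfp$ have dimension at most $1$.
\end{proof}

\section{Roof functions and conservation of the Hilbert invariant}

In this section $\chi$ is any toric degeneration. We enlarge $K$ so that $\chi$ is defined over it.

\subsection{Polytopes and norms.}
Let $\mfp_1,\dots,\mfp_J$ be the minimal primes of $G$. Choose graded isomorphisms $G/\mfp_j\simeq K[S_j]$, where $S_j$ is the semigroup of weights of $G/\mfp_j$. It is finitely generated, and spans a lattice $\Lambda_j$ of rank $n+1$. Let $\Delta_j$ be the slice $|u|=1$ of the cone of $S_j$, with the Lebesgue measure normalized by $\Lambda_j\cap\{|u|=0\}$.

From now on, $k$ runs over the multiples of an integer $q$ such that every $\Lambda_j$ has an element of degree $q$.

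Let $I_j=\bigcap_{i\neq j}\mfp_i$, with $I_1=G$ if $J=1$. This non-zero ideal embeds in $G/\mfp_j$. Let $T_j$ be its set of weights of positive degree. For $u\in T_j$, let $e_{j,u}\in I_j$ be the element corresponding to the monomial $u$. Then $e_{j,u}e_{j,u'}=e_{j,u+u'}$.

The set $T_j$ contains a translate of $S_j$, hence a translate of its saturation. It therefore contains every $u\in\Lambda_j$ of large degree such that $u/|u|$ lies in a given compact subset of the interior $\Delta_j^\circ$.

Give each $G_u$ the subquotient norms, and put
$$g_{j,v}(u)=-\log\|e_{j,u}\|_v,\qquad g_j(u)=\sum_vn_vg_{j,v}(u)=\lambda(e_{j,u}).$$
These functions are superadditive on $T_j$.

Each $e_{j,u}$ is the product of one of finitely many generators of $I_j$ and of lifts of generators of $S_j$. After lifting all these elements to $A$, we obtain constants $C_v\geq0$, almost all zero, with
\begin{equation}\label{lower}
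g_{j,v}(u)\geq-C_v|u|.
\end{equation}

\begin{defn}
For a rational point $x\in\Delta_j^\circ$, let $\vartheta_{j,v}(x)$ be the supremum of $g_{j,v}(u)/|u|$ over the $u\in T_j$ with $u/|u|=x$. Define $\vartheta_j(x)$ in the same way from $g_j$.
\end{defn}

These functions are concave and bounded below, with values in $\RR\cup\{\infty\}$. The suprema are increasing limits along the sequence $m!\,u$. By \eqref{lower} and monotone convergence, $\vartheta_j=\sum_vn_v\vartheta_{j,v}$.

Changing the isomorphism $G/\mfp_j\simeq K[S_j]$ adds affine functions to the $\vartheta_{j,v}$. By the product formula, it does not change $\vartheta_j$.

\subsection{Comparison with the slopes.}
Let $E_k$ be the orthogonal sum of the Hermitian subquotients $G_u$ of $R_k$. Let $P_k$ be the orthogonal sum of the lines $Ke_{j,u}$ with $|u|=k$. The slopes of $P_k$ are the numbers $g_j(u)$.

\begin{lemma}\label{sandwich}
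The slopes of $E_k$ are at least $-O(k)$. There is a multiple $q'$ of $q$ for which there are injective maps $P_k\to E_k\to P_{k+q'}$ of height at most $O(\log k)$.
\end{lemma}

\begin{proof}
Each $G_u$ is spanned by products of fixed generators of $G$, so the first assertion follows from (S3).

The sum of the $I_j$ is direct, since $I_j\cap\mfp_j=0$ and $I_i\subset\mfp_j$ for $i\neq j$. The inclusions thus give an injection $P_k\to E_k$. Its norm is at most $1$ at the finite places and at most $\sqrt{JN_k}$ at the infinite ones.

Choose non-zero homogeneous elements $b_j\in I_j$ of a common degree $q'$ divisible by $q$. The second map is $s\mapsto(b_js)_j$. If $b_js=0$ for all $j$, then $s$ lies in every $\mfp_j$, so $s=0$. Distinct pieces $G_u$ are sent into orthogonal sums of distinct lines. The bound on the height then follows from submultiplicativity.
\end{proof}

\begin{prop}\label{roof}
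The functions $\vartheta_{j,v}$ and $\vartheta_j$ are finite. They extend to bounded concave functions on $\Delta_j^\circ$ with $\vartheta_j=\sum_vn_v\vartheta_{j,v}$. Furthermore:
\begin{itemize}
\item[a)] if $u\in\Lambda_j$, $|u|\to\infty$ and $u/|u|\to x\in\Delta_j^\circ$, then $g_j(u)/|u|\to\vartheta_j(x)$;
\item[b)] the measures $k^{-n}\sum_i\delta_{\mu_i(E_k)/k}$ are supported in a fixed compact set, and converge weakly to $\sum_j(\vartheta_j)_*dx$.
\end{itemize}
\end{prop}

\begin{proof}
Consider a sequence as in a). Fix $0<\delta<1$ and a rational point $x'\in\Delta_j^\circ$ so close to $x$ that $(x-(1-\delta)x')/\delta\in\Delta_j^\circ$. Let $u'\in T_j$ lie on the ray of $x'$. Write $u=mu'+u''$ with $m=\lfloor(1-\delta)|u|/|u'|\rfloor$. Then $u''\in T_j$ when $|u|$ is large. Superadditivity and \eqref{lower} give
\begin{equation}\label{liminf}
\liminf\frac{g_j(u)}{|u|}\geq(1-\delta)\vartheta_j(x')-\delta\sum_vn_vC_v.
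\end{equation}

Suppose that $\vartheta_j$ is infinite at one rational point. By concavity it is infinite at all of them. By \eqref{liminf}, $g_j(u)/|u|$ then tends to infinity uniformly on compact subsets of $\Delta_j^\circ$. Lemma \ref{sandwich} and (S3) give $k^{-n-1}\adeg E_k\to\infty$. This is impossible, because $\adeg E_k=\adeg R_k$.

So $\vartheta_j$ is finite, and so are the $\vartheta_{j,v}$. Being concave and bounded below, they extend continuously to bounded concave functions on $\Delta_j^\circ$. The sum $\sum_v n_v\vartheta_{j,v}$ is concave and agrees with $\vartheta_j$ at the rational points, hence everywhere.

By definition, $g_j(u)\leq|u|\,\vartheta_j(u/|u|)$ when $u/|u|\in\Delta_j^\circ$. Together with \eqref{liminf}, this proves a). Apply the same bound to $u+|u|u'$, for a fixed $u'\in T_j$ in the interior of the cone. It shows that $g_j(u)\leq O(|u|)$ on all of $T_j$.

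Assertion b) therefore holds with $P_k$ in place of $E_k$, by convergence of Riemann sums. Lemma \ref{sandwich} and (S3) transfer it to $E_k$.
\end{proof}

In particular, the total volume of the $\Delta_j$ is the mass of $\nu$, and $P_k$ has codimension $o(k^n)$ in $E_k$.

\subsection{Conservation and semicontinuity.}

\begin{proof}[Proof of theorem \ref{main} i)]
By (S1), $\adeg E_k=\adeg R_k$. Divide by $k^{n+1}$ and use proposition \ref{roof} b). This gives $\sum_j\int\vartheta_j=c$.

Let $W\subset R_k$ be a subspace, with the induced filtration. Each subquotient of $W$ injects into the corresponding subquotient of $R_k$, with norm at most $1$ at every place. So $E_k$ has a subspace of the same dimension as $W$ and of degree at least $\adeg W$. By (S2),
$$\sum_i(\mu_i(R_k)-kt)_+\leq\sum_i(\mu_i(E_k)-kt)_+ .$$
Propositions \ref{chen} and \ref{roof} give $V(t)\leq V_\chi(t)$.
\end{proof}

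\section{Conservation of the number of small sections}

\subsection{The degeneration attached to the successive minima.}
Take $p$ large enough for $R_p$ to generate $\bigoplus_mR_{pm}$. Choose a basis $s_0,\dots,s_M$ of $R_p$ consisting of integral sections which realize the successive minima. This means that, if $e^{-\lambda_i}=\max_{v\mid\infty}\|s_i\|_v$, then $F^tR_p$ is spanned by the $s_i$ with $\lambda_i\geq t$. One has $\lambda(s_i)\geq\lambda_i$.

Put $a_i=\lfloor\lambda_i\rfloor+D$, where the integer $D$ is large enough for all the $a_i$ to be non-negative. Let $\chi$ be the toric degeneration given by proposition \ref{construction}. Define a linear form on the weights by
$$\ell(k,a,\dots)=a-Dk/p.$$
Thus $\ell(u_i)=\lfloor\lambda_i\rfloor$.

\begin{lemma}\label{minorant}
One has $\vartheta_j\geq\ell$ on $\Delta_j^\circ$ for every $j$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_L$ be homogeneous generators of $G$ as a module over the algebra generated by the classes $\bar s_i\in G_{u_i}$. Each $G_u$ is spanned by non-zero elements $y_l\bar s^\alpha$ of weight $u$. They satisfy
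$$\lambda(y_l\bar s^\alpha)\geq\lambda(y_l)+\sum_i\alpha_i\lambda_i\geq\ell(u)-O(1),$$
where the constant does not depend on $u$.

Let $u\in T_j$. Then one of these elements lies outside $\mfp_j$. Fix $u'\in T_j$. The product of this element with $e_{j,u'}$ is a non-zero multiple of $e_{j,u+u'}$. By the product formula, $g_j(u+u')\geq\ell(u)-O(1)$. The lemma follows from proposition \ref{roof} a).
\end{proof}

Let $\sigma_p$ be the image under $\ell$ of the Lebesgue measure on the disjoint union of the $\Delta_j$. It has the same mass $m_0$ as $\nu$. Put
$$\delta_p=\int_\RR\big(\nu((y,\infty))-\sigma_p((y,\infty))\big)_+\,dy.$$

\begin{lemma}\label{tails}
The number $\delta_p$ tends to $0$ as $p\to\infty$.
\end{lemma}

\begin{proof}
Let $k=pm$. If $s$ is a product of $m$ sections $s_i$ with $\lambda_i\geq pt$, the first coordinate of $\chi(s)$ is at least $m(pt-1+D)$. The same holds for linear combinations of such products. Hence
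$$\sum_{|u|=k,\ \ell(u)\geq k(t-1/p)}\dim G_u\ \geq\ \dim\operatorname{Im}(\operatorname{Sym}^mF^{pt}R_p\to R_k).$$
As $P_k$ is a graded subspace of codimension $o(k^n)$ in $E_k$, we obtain
\begin{equation}\label{tail}
\sigma_p([t-1/p,\infty))\geq w_p(t).
\end{equation}

For $t=-C$ the right-hand side is $m_0$. So $\sigma_p$ is supported in $[-C-1,\infty)$, and the integrand defining $\delta_p$ vanishes outside a compact set independent of $p$.

Fix $y$, and apply \eqref{tail} and proposition \ref{chen} b) to any $t>y$. This gives $\liminf_p\sigma_p((y,\infty))\geq\nu((t,\infty))$. Letting $t$ decrease to $y$ shows that the integrand tends to $0$ pointwise. It is bounded by $m_0$, so dominated convergence applies.
\end{proof}

\subsection{End of the proof.}

\begin{proof}[Proof of theorem \ref{main} ii) and iii)]
We use the identity $(x-t)_+=x-t+(t-x)_+$. By the conservation of $c$ and lemma \ref{minorant},
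$$V_\chi(t)=c-tm_0+\sum_j\int_{\Delta_j}(t-\vartheta_j)_+\ \leq\ c-tm_0+\int(t-x)_+\,d\sigma_p .$$
On the other hand, $V(t)=c-tm_0+\int(t-x)_+\,d\nu$. Therefore, for every $t$,
$$0\leq V_\chi(t)-V(t)\leq\int_{-\infty}^t\big(\nu((y,\infty))-\sigma_p((y,\infty))\big)\,dy\leq\delta_p.$$
With lemma \ref{tails}, this proves ii).

The functions $f_j=\vartheta_j-\ell$ are concave and non-negative. They satisfy
$$\sum_j\int_{\Delta_j}f_j=\int x\,d\nu-\int x\,d\sigma_p\leq\delta_p.$$
Let $x_j$ be the barycentre of $\Delta_j$. The region under the graph of $f_j$ contains the cone with base $\Delta_j^\circ$ and height $f_j(x_j)$. Hence $\operatorname{vol}(\Delta_j)f_j(x_j)\leq(n+1)\int f_j$.

Let $\ell_{j,v}\geq\vartheta_{j,v}$ be an affine function with equality at $x_j$. The mean of an affine function is its value at the barycentre, so
$$\sum_vn_v\int_{\Delta_j}(\ell_{j,v}-\vartheta_{j,v})
=\operatorname{vol}(\Delta_j)\,\vartheta_j(x_j)-\int_{\Delta_j}\vartheta_j
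=\operatorname{vol}(\Delta_j)\,f_j(x_j)-\int_{\Delta_j}f_j\leq n\int_{\Delta_j}f_j.$$
The sum over $j$ is at most $n\delta_p$, which proves iii).
\end{proof}

\section{\textsc{Appendix}}

\subsection*{Irreducible limits do not suffice.}
Let $\mcX$ be an elliptic curve over $\mcO_K$. Let $\mcL$ be a symmetric rigidified line bundle of degree $d>0$, with the metric that gives the N\'eron--Tate height. Its arithmetic self-intersection vanishes, so $c=0$ by the arithmetic Hilbert--Samuel theorem.

\begin{prop}\label{elliptic}
One has $V(0)=0$. There is $\eta>0$ such that $V_\chi(0)\geq\eta$ for every toric degeneration with irreducible limit, over any finite extension of $K$.
\end{prop}

\begin{proof}
Let $s$ be a non-zero section of $\mcL^k$ over a finite extension of $K$. For $v\mid\infty$, let $m_v(s)$ be the mean of $\log|s|_v$ for the Haar probability measure. The induction formula for the self-intersection shows that
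$$\sum_{v\nmid\infty}n_v\log\|s\|_v+\sum_{v\mid\infty}n_vm_v(s)$$
is $1/d$ times the sum of the N\'eron--Tate heights of the zeros of $s$. This is non-negative, so
\begin{equation}\label{flat}
\lambda(s)\leq-\sum_{v\mid\infty}n_v\big(\log\|s\|_v-m_v(s)\big)\leq0.
\end{equation}
Hence $V(t)=0$ for $t>0$, and $V(0)=0$ by continuity.

Let $\gamma_v$ be the Green function of mean zero with singularity $\log|z|$ at the origin. Then
$$\log|s|_v(z)-m_v(s)=\sum_{Q\in\operatorname{div}s}\gamma_v(z-Q).$$
Only finitely many functions $\gamma_v$ occur, whatever the extension of $K$. Choose $\kappa>0$ such that each set $U_v=\{\gamma_v>2\kappa\}$ has positive measure. Choose $B>0$ such that the mean of $\gamma_v$ on any translate of $U_v$ is at least $-B$. Finally, choose $\delta>0$ with $2\kappa(1-\delta)-B\delta\geq\kappa$.

Suppose that $s$ vanishes to order at least $(1-\delta)dk$ at a rational point $P$. Averaging over $P+U_v$ gives $\log\|s\|_v-m_v(s)\geq\kappa dk$. By \eqref{flat}, $\lambda(s)\leq-\kappa dk$.

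Now assume that $G$ is a domain. Then $\chi$ induces a non-trivial valuation of the function field, whose residue field is the base field. So the flag on $R_k$ is given by the order of vanishing at a rational point $P$.

Let $W$ be the step of this flag where the order is at least $(1-\delta)dk$. It has dimension $\delta dk+O(1)$. By Minkowski's first theorem and the bound above,
$$\adeg W\leq-\kappa\delta d^2k^2+O(k\log k).$$
This degree is a sum of slopes of $E_k$, so proposition \ref{roof} gives $\int(-\vartheta_1)_+\geq\kappa\delta d^2$. Since $\int\vartheta_1=c=0$, we obtain $V_\chi(0)\geq\kappa\delta d^2$.
\end{proof}

\end{document}
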